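\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[a4paper]{geometry}
\usepackage[parfill]{parskip}
\usepackage{url}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\opt}{\operatorname{opt}}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}

\title[Hybridization number in subexponential time]{Computing the hybridization number of two phylogenetic trees in subexponential time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \emph{hybridization number} of two rooted binary phylogenetic trees is the least number of reticulations in a network that displays both of them. We show that, for trees with~$n$ leaves, one can decide deterministically in $2^{o(k)}+n^{O(1)}$ time whether this number is at most~$k$. The best previous bound that we know of is $O(3.18^k n)$. We also construct a smallest acyclic agreement forest in $2^{o(n)}$ time, improving on $2^n n^{O(1)}$. The algorithm splits the two trees into a bounded number of layers, within which connected components can be solved independently. The large components have short descriptions, so their optimal costs can be stored in tables of subexponential size. A best split is then found by an algorithm for satisfiability problems containing such tables. The results are unconditional.
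\end{abstract}

\maketitle

\section{Introduction}

Two genes sampled from the same species need not have the same history. One cause of such disagreement is hybridization, in which a lineage inherits material from two parents. The species are then better described by a phylogenetic network than by a tree, and it is natural to ask how few reticulation events suffice to explain both gene trees. This quantity is their \emph{hybridization number}. Baroni, Gr\"unewald, Moulton and Semple~\cite{Baroni} characterised it in terms of \emph{acyclic agreement forests}: ways of cutting the two trees into common pieces that can be placed in a consistent order in time.

Computing the hybridization number of two binary trees is NP-hard~\cite{BShard}. Bordewich and Semple~\cite{BSfpt} showed that it is fixed-parameter tractable, by reducing trees with~$n$ leaves and hybridization number~$k$ to weighted trees with~$O(k)$ leaves. Whidden, Beiko and Zeh~\cite{WBZ} later obtained the running time $O(3.18^k n)$, and in terms of~$n$ alone there is a $2^n n^{O(1)}$ time algorithm~\cite{shortnote}. To our knowledge, all previous bounds are at least exponential in their parameter.

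Until recently, there was little reason to hope for anything else. In October 2026, however, two preprints~\cite{Anthropic,OpenAI} gave $2^{o(\nu)}$ time algorithms for 3-SAT on~$\nu$ variables, refuting the Exponential Time Hypothesis (ETH); see also~\cite{MazorPass,RingCSP}. Subexponential algorithms have followed for Hamiltonicity and bounded-size Set Cover~\cite{DirHam,KKN}, for Steiner Tree~\cite{HM} and for several parameterized problems~\cite{AfterETH,Tsur}. Such an algorithm is not automatic for the hybridization number. The obvious certificate that a forest is acyclic assigns a rank to each piece, and so has order $k\log k$ bits, whereas the SAT algorithms save less than a factor $\sqrt{\log\nu}$ in the exponent (see~\cite{DirHam}). Acyclicity is a real part of the difficulty: a constant-factor approximation for the hybridization number exists if and only if there is one for Directed Feedback Vertex Set~\cite{cyclekiller}.

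In this paper we give a $2^{o(k)}+n^{O(1)}$ time algorithm. We search only for a coarse ordering, with a bounded number of layers. A solution restricts to a solution on each connected component of a layer, and solutions on these components can be combined freely. Splitting into components in this way goes back to the \textsc{Build} algorithm~\cite{Aho}, and Huber et al.~\cite{Huber} combined it with the guessing of a coarse partition to construct level-1 networks. Here there are too many partitions to try. Instead, we show that the part of a layer that cannot be checked locally has a description with a bounded number of bits per vertex, where the bound \emph{does not depend on the number of layers}. This makes it possible to optimise over all partitions at once.

The paper is organised as follows. Section~\ref{sec:prelim} contains definitions and the earlier results that we use. In Section~\ref{sec:factor} we prove a factorisation theorem for sums of products (Theorem~\ref{thm:factor}). Together with sparsification, this theorem implies that ETH is false. That discovery belongs to~\cite{Anthropic,OpenAI}, and we claim no priority for the theorem, whose proof may overlap with those in~\cite{Anthropic,OpenAI,MazorPass,RingCSP}. We prove it in full because we need a version with free variables and exponentially large tables. As a result, nothing below depends on those preprints. In Section~\ref{sec:tables} we apply the theorem twice, at different scales, to optimise over a formula that is accompanied by large tables (Theorem~\ref{thm:tables}). Section~\ref{sec:forest} contains the main results, on acyclic agreement forests (Theorem~\ref{thm:forest}) and on the hybridization number (Theorem~\ref{thm:main}). Section~\ref{sec:concl} lists some remaining questions.

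\section{Preliminaries}\label{sec:prelim}

We write $[j]=\{1,\ldots,j\}$, and logarithms have base two. The notation~$O^*$ hides a factor that is polynomial in the number of variables or vertices and in the largest weight or cost. This polynomial may depend on constants that have been fixed beforehand.

A \emph{tree on~$X$} is a rooted binary tree, with arcs directed away from the root, whose leaves are bijectively labelled by the set~$X$ of \emph{taxa}. For nonempty $L\subseteq X$, let~$T(L)$ be the smallest connected subgraph of~$T$ containing~$L$, and let~$T|L$ be obtained from it by suppressing all vertices with one child. We identify trees that are isomorphic by a label-preserving map. It is well known that $T_1|L=T_2|L$ if and only if $T_1|L'=T_2|L'$ for all three-element subsets~$L'$ of~$L$~\cite{SS}.

A \emph{network on~$X$} is a directed acyclic graph with a single root whose sinks are bijectively labelled by~$X$. It \emph{displays} a tree if it contains a subdivision of that tree. Its \emph{reticulation number} is the sum of $\operatorname{indeg}(v)-1$ over all non-root vertices~$v$. The \emph{hybridization number} $h(T_1,T_2)$ is the least reticulation number of a network that displays~$T_1$ and~$T_2$.

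Let~$T_1,T_2$ be trees on a set~$Y$. An \emph{agreement forest} is a partition~$\cF$ of~$Y$ such that $T_1|L=T_2|L$ for all $L\in\cF$ and, for each $j\in\{1,2\}$, the subtrees~$T_j(L)$ with $L\in\cF$ are vertex-disjoint. Its \emph{inheritance graph} has vertex set~$\cF$, and has an arc~$(L,L')$ if, for some~$j$, the root of~$T_j(L)$ is a proper ancestor of the root of~$T_j(L')$. The forest is \emph{acyclic} if this graph has no directed cycle.

Suppose that we give each of two trees a new root, whose children are the old root and a new leaf~$\rho$. Then the smallest acyclic agreement forest of the enlarged trees has $h(T_1,T_2)+1$ parts~\cite{Baroni}. (It is more common to attach~$\rho$ above the root. This gives the same acyclic forests, since in both conventions the part containing~$\rho$ lies on no cycle.)

We work with a weighted version of the problem. An \emph{instance} $\cI=(T_1,T_2,\cP,w)$ consists of two trees on a set~$Y$ with $|Y|\geq2$, a set~$\cP$ of disjoint pairs of taxa, and a positive integer weight~$w(x)$ for each $x\in Y$. A nonempty set $L\subseteq Y$ is \emph{valid} if $|L|=1$, or if $T_1|L=T_2|L$ and no pair in~$\cP$ has exactly one member in~$L$. The \emph{weight} of~$L$ is~$w(x)$ if $L=\{x\}$, and is~$1$ otherwise. A \emph{solution} is an acyclic agreement forest whose parts are all valid. Its weight is the sum of the weights of its parts, and~$\opt(\cI)$ is the least weight of a solution.

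\begin{lemma}[Bordewich and Semple~\cite{BSfpt}]\label{lem:kernel}
Given two trees with hybridization number~$h$, one can construct in polynomial time an instance~$\cI$ with $\opt(\cI)=h+1$ and at most $14h+2$ taxa.
\end{lemma}

This is the outcome of the subtree and chain reductions of~\cite{BSfpt}, with the leaf~$\rho$ added. Our solutions are called legitimate agreement forests there. The penalty charged in~\cite{BSfpt} when both members of a pair are isolated is included here in the weight of one of the two members.

We also need the sparsification lemma. The \emph{width} of a formula in conjunctive normal form (a CNF) is the largest size of a clause.

\begin{lemma}[Impagliazzo, Paturi and Zane~\cite{IPZ}]\label{lem:sparse}
For every~$d$ and $\delta>0$ there is a constant~$a$ such that a CNF of width at most~$d$ on~$\nu$ variables can be written, in $O^*(2^{\delta\nu})$ time, as a disjunction of at most~$2^{\delta\nu}$ CNFs on the same variables, each with width at most~$d$ and at most~$a\nu$ clauses.
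\end{lemma}

Finally, a \emph{system} is a list of rational-valued functions of Boolean variables, in which each variable is either \emph{shared} (an argument of exactly two functions) or \emph{free} (an argument of exactly one). Each function is given as a table of integers over a common denominator. The system \emph{defines} the function of the free variables obtained by summing the product of its functions over all values of the shared variables.

\begin{observation}\label{obs:group}
Suppose that the functions of a system have~$S$ argument places in total, and at most~$S_0$ each. Then, for any~$K$, the same function is defined by a system of~$K$ functions with at most $S/K+S_0$ arguments each.
\end{observation}

To see this, assign the functions one by one to the currently lightest of~$K$ groups. Then multiply the functions in each group, and sum over the variables shared within that group.

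\section{Factorising a sum of products}\label{sec:factor}

Throughout this section we fix an integer $\mu\geq2$ and put
\[
M=\mu^7,\qquad K=2^M,\qquad q=2^\mu,\qquad g=\mu^6,\qquad \Delta=2\mu^4 .
\]
We will deform a system of~$K$ functions along a curve of low degree, in such a way that it falls into~$q$ independent pieces at each of~$g$ points of the curve. Recovering a value from derivatives along a curve is a technique from private information retrieval~\cite{WY}. The curve is obtained by interpolating the parity function near the middle of its range, an idea used for matrix rigidity in~\cite{AW}.

Let $\Omega=\mathbb{F}_2^M$. Divide the~$M$ coordinates into~$g$ groups of size~$\mu$, and let $\gamma(j)\in[g]$ be the group of coordinate~$j$. For $a\in[g]$, two elements of~$\Omega$ are in the same \emph{$a$-cell} if they agree on group~$a$. There are~$q$ such cells, each of size~$K/q$. For $J\in\Omega$, define the \emph{shift}~$S_J$ on~$\mathbb{Q}^\Omega$ by $(S_Jx)(v)=x(v+J)$. For $\alpha\in\Omega$, let $\chi_\alpha(v)=(-1)^{\alpha\cdot v}$. We identify elements of~$\Omega$ with subsets of~$[M]$ when convenient.

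\begin{lemma}\label{lem:curve}
For each $J\in\Omega$ there are a set $E_J\subseteq\Omega$ with $|E_J|\leq 2e^{-2\mu}K$ and an $\Omega\times\Omega$ matrix~$A_J(t)$, whose entries are rational polynomials of degree at most~$\Delta$, such that
\begin{enumerate}
\item[(A1)] for each $a\in[g]$, the $(v,u)$ entry of~$A_J(a)$ is zero unless~$u$ and~$v$ are in the same $a$-cell, and
\item[(A2)] the vector $S_Jx-A_J(0)x$ is a linear function of the numbers $\langle\chi_\alpha,x\rangle$ with $\alpha\in E_J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let~$p_J$ be a rational polynomial of degree at most~$\Delta$ with $p_J(i)=(-1)^i$ for all integers~$i$ satisfying $|i-|J|/2|\leq\mu^4$. It exists because there are at most $\Delta+1$ such integers. With $R_j=(\mathrm{Id}-S_{\{j\}})/2$, define
\[
A_J(t)=p_J\Big(\sum_{j\in J}\big(1-t/\gamma(j)\big)R_j\Big).
\]
At $t=a$, the terms with $\gamma(j)=a$ vanish. Hence~$A_J(a)$ is a linear combination of shifts that do not change any coordinate of group~$a$, which gives (A1).

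The vectors~$\chi_\alpha$ form an orthogonal basis, and $R_j\chi_\alpha=\alpha_j\chi_\alpha$. Therefore
\[
A_J(0)\chi_\alpha=p_J(|\alpha\cap J|)\chi_\alpha
\qquad\text{and}\qquad
S_J\chi_\alpha=(-1)^{|\alpha\cap J|}\chi_\alpha .
\]
Let~$E_J$ consist of those~$\alpha$ for which $|\alpha\cap J|$ differs from~$|J|/2$ by more than~$\mu^4$. The two matrices agree on every~$\chi_\alpha$ with $\alpha\notin E_J$, so (A2) holds. By Hoeffding's inequality, $|E_J|/K\leq 2\exp(-2\mu^8/M)=2e^{-2\mu}$.
\end{proof}

\begin{theorem}\label{thm:factor}
Let~$F$ be defined by a system of~$K$ functions with at most~$r$ arguments each, where $r\geq K$. Then~$F$ is a sum of $2^{O(Kr/\mu)}$ terms, each a product of~$q$ functions whose argument sets partition the free variables and have size at most~$Kr/q$.

The tables of these functions can be computed in time $2^{O(Kr/\mu)}$ times a polynomial in~$r$ and the bit length of the given entries, and their entries have polynomial bit length. The constants in the exponents do not depend on~$\mu$.
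\end{theorem}

\begin{proof}
Index the functions as~$f_v$ with $v\in\Omega$, and let~$z_v$ be the free variables of~$f_v$.

\emph{Making the system regular.} We use two-hop routing, as in~\cite{VB}. Direct each shared variable from one of its two functions (its tail) to the other (its head). By K\H{o}nig's edge-colouring theorem, the shared variables can be divided into~$r$ classes such that no two variables in a class have the same tail or the same head. Give each class a \emph{relay} in~$\Omega$, using each relay at most $b=\lceil r/K\rceil$ times. Replace each variable from~$u$ to~$v$ with relay~$v'$ by a variable from~$u$ to~$v'$ and a variable from~$v'$ to~$v$, and multiply~$f_{v'}$ by the indicator that these two are equal. A variable whose tail and head coincide is regarded as filling one outgoing and one incoming argument place of that function.

Each ordered pair in~$\Omega^2$ now carries at most~$2b$ variables. Add dummy variables, forced to be zero at their tails and ignored at their heads, until each pair carries exactly~$2b$. The function~$F$ has not changed. There are now $m=2bK^2\leq4Kr$ shared variables, and each function has~$O(r)$ arguments.

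Divide the shared variables into~$m/K$ \emph{bundles}, where a bundle with shift~$J$ contains one variable from~$u$ to~$u+J$ for every $u\in\Omega$. If we write the values of such a bundle as a vector in~$\{0,1\}^\Omega$ indexed by tails, then the values arriving at the heads are obtained by applying~$S_J$. Let~$x$ denote the values of all bundles, and let~$S$ and~$A(t)$ act on each bundle as the corresponding~$S_J$ and~$A_J(t)$. Then
\[
F(z)=\sum_x\prod_{v\in\Omega}f_v\big(z_v,\,x(v),\,(Sx)(v)\big),
\]
where the second and third entries list the outgoing and the incoming arguments. Extend each~$f_v$ to a multilinear polynomial in its incoming arguments.

\emph{Deforming the system.} The \emph{signature} of~$x$ lists the inner product of each bundle with each~$\chi_\alpha$, $\alpha\in E_J$, where~$J$ is the shift of that bundle. It consists of at most $2e^{-2\mu}m$ integers in~$[-K,K]$. By (A2), for each possible list~$c$ we can compute a vector~$e_c$ such that $Sx=A(0)x+e_c$ whenever~$x$ has signature~$c$. Define
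\[
Z_c(t)=\sum_{x\text{ with signature }c}\ \prod_{v\in\Omega}f_v\big(z_v,\,x(v),\,(A(t)x+e_c)(v)\big).
\]
Then $F=\sum_cZ_c(0)$. The product is multilinear in the~$m$ incoming arguments, so~$Z_c$ has degree at most~$\Delta m$ in~$t$.

Put $\sigma=\lfloor\Delta m/g\rfloor+1$, so that $g\sigma>\Delta m$. By Hermite interpolation at the points $1,\ldots,g$, there are rationals~$\xi_{a,i}$, independent of~$c$ and~$z$, such that
\begin{equation}\label{eq:hermite}
Z_c(0)=\sum_{a=1}^{g}\sum_{i=0}^{\sigma-1}\xi_{a,i}\,[\tau^i]Z_c(a+\tau).
\end{equation}
Here~$[\tau^i]$ extracts a coefficient. The~$\xi_{a,i}$ are found by solving a linear system of polynomial size. Note that every~$i$ in~\eqref{eq:hermite} satisfies $i\leq2m/\mu^2$.

\emph{Factorising a coefficient.} Fix~$c$, $a$ and~$i$, and call the $a$-cells simply cells. A quantity is \emph{local} to a cell~$Q$ if it depends only on the~$x(u)$ and~$z_u$ with $u\in Q$. At $t=a+\tau$, the value in an incoming argument place~$\omega$ of~$f_v$ has the form
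\[
y_\omega+\sum_{j=1}^{\Delta}\ \sum_{\text{cells }Q}\tau^j\,\eta_{\omega,j,Q}.
\]
Here~$y_\omega$ is the relevant entry of $A(a)x+e_c$, which is local to the cell of~$v$ by (A1). The linear form~$\eta_{\omega,j,Q}$ collects the terms of order~$j$ that involve tails in~$Q$, and so is local to~$Q$.

For a multilinear polynomial~$f$ we have $f(y+\eta)=\sum_I(\partial_If)(y)\prod_{\omega\in I}\eta_\omega$, where~$I$ ranges over sets of argument places. Apply this to every~$f_v$. The coefficient of~$\tau^i$ in their product becomes a sum with one summand for each choice of a set~$I$ of incoming places and a pair~$(j_\omega,Q_\omega)$ for each $\omega\in I$, subject to $\sum_{\omega\in I}j_\omega=i$. Each summand is a product of derivatives of the~$f_v$, evaluated at~$y$, and of forms~$\eta_{\omega,j_\omega,Q_\omega}$. Thus each of its factors is local to a single cell. Since $|I|\leq2m/\mu^2$, the number of summands is at most
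\[
\sum_{l\leq2m/\mu^2}\binom{m}{l}(\Delta q)^l\leq\big(e\mu^62^\mu\big)^{2m/\mu^2}=2^{O(m/\mu)}.
\]

It remains to separate the condition that~$x$ has signature~$c$. Every entry of the signature is a sum of~$q$ local contributions, one from each cell. Split the sum over~$x$ according to the values of all these contributions. The number of possibilities, for all~$c$ together, is at most
\[
(2K+1)^{2e^{-2\mu}mq}\leq2^{2(2/e^2)^\mu(\mu^7+2)m}=2^{O(m/\mu)}.
\]
Once these values and a summand are fixed, the sum over~$x$ is a product of~$q$ sums, one for each cell. The sum for~$Q$ is a function of the at most~$Kr/q$ free variables~$z_u$ with $u\in Q$. Substituting in~\eqref{eq:hermite}, and absorbing~$\xi_{a,i}$ into one factor, gives the required expression.

The table for a cell is computed by trying all values of its $O(Kr/q)$ variables. Evaluating a derivative of~$f_v$ takes~$2^{O(r)}$ arithmetic operations. Since $\mu\leq q\leq K$, this is within the stated time. Finally, the coefficients of~$A(t)$ and the entries of the~$e_c$ belong to a finite set of rationals depending only on~$\mu$, and each summand has degree at most~$m$ in them. Hence all numbers that occur have polynomial bit length, over a common denominator.
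\end{proof}

If there are no free variables, then Theorem~\ref{thm:factor} computes the number~$F$ within the same time bound.

\section{Optimising over a formula with large tables}\label{sec:tables}

We next consider a CNF together with a bounded number of additional constraints, each of which may involve many variables. A \emph{formula with~$K$ tables} consists of
\begin{itemize}
\item a CNF~$\Phi$ on~$\nu$ variables, each of which has a cost;
\item pairwise disjoint sets $B_1,\ldots,B_K$ of variables, and an integer~$s$;
\item for each $i\in[K]$, an explicitly listed family~$\cT_i$ of subsets of~$B_i$ of size at most~$s$, each of which has a cost.
\end{itemize}
All costs are nonnegative integers. An assignment is \emph{feasible} if it satisfies~$\Phi$ and, for each~$i$, the true variables in~$B_i$ form a member of~$\cT_i$. Its cost is the total cost of these~$K$ members and of all true variables. Let~$\lambda$ be a number such that each~$B_i$ has at most~$2^\lambda$ subsets of size at most~$s$.

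The point of the next theorem is that~$\delta$ can be chosen after~$K$. The formula may therefore be larger than the total length~$K\lambda$ of the table addresses by any constant factor, even one that depends on~$K$.

\begin{theorem}\label{thm:tables}
There is an absolute constant~$c_0$ with the following property. Fix $\mu\geq2$, a width~$d$ and $\delta>0$, and let $K=2^{\mu^7}$. Given a formula of width at most~$d$ with~$K$ tables, one can find a feasible assignment of minimum cost, or decide that there is none, in time
\[
O^*\big(2^{c_0(K\lambda/\mu+\delta\nu)}\big).
\]
\end{theorem}

\begin{proof}
It suffices to compute the minimum cost, since an optimal assignment can then be found by adding unit clauses one at a time. We may assume that~$\nu$ exceeds any given constant. By Lemma~\ref{lem:sparse}, at the price of a factor~$2^{\delta\nu}$, we may also assume that~$\Phi$ has at most~$a\nu$ clauses, where~$a$ depends only on~$d$ and~$\delta$. Variables that occur in no clause and in no~$B_i$ are set to false and ignored. Put $a'=4ad+5$, choose an integer $\mu'\geq2$ with
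\begin{equation}\label{eq:muprime}
(a'+3)/\mu'\leq\delta/K,
\end{equation}
and let $K'=2^{(\mu')^7}$ and $q'=2^{\mu'}$.

\emph{Compressing the addresses.} Divide each~$B_i$ into~$K'$ possibly empty \emph{chunks} with at most $\lceil\nu/K'\rceil$ variables each. Guess the number of true variables in every chunk, with a total of at most~$s$ in each~$B_i$. There are at most $(\nu+1)^{KK'}$ guesses, which is a polynomial number.

If a chunk has~$u$ variables of which~$l$ are to be true, then its assignment can be encoded by its lexicographic rank, using $\lceil\log\binom{u}{l}\rceil\leq u$ \emph{code bits}. The product of these binomial coefficients over the chunks of~$B_i$ is at most~$2^\lambda$. Hence~$B_i$ has at most $\lambda+K'$ code bits.

Let~$Z$ be the sum of $2^{(\nu+1)\cdot\mathrm{cost}}$ over the feasible assignments that agree with the guess. There are at most~$2^\nu$ such assignments. So $Z=0$ if there are none, and otherwise their minimum cost is the largest integer~$j$ such that~$2^{(\nu+1)j}$ divides~$Z$. It therefore suffices to compute~$Z$.

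\emph{Factorising the formula.} We form a system whose free variables are the code bits. Make a separate copy of a variable for each of its occurrences in a clause or chunk. The system has the following functions.
\begin{itemize}
\item For each clause, the indicator that its copies satisfy it.
\item For each chunk, the indicator that its copies contain the guessed number of ones and are encoded by its code bits.
\item For each variable, a path of equality indicators that forces its copies to agree. There is one indicator per copy, with at most three arguments: that copy and the auxiliary variables linking it to its neighbours on the path. If the variable has cost~$j$, then the first indicator is multiplied by~$2^{(\nu+1)j}$ when the copy is true.
\end{itemize}
There are at most $ad\nu+2\nu+3(ad+1)\nu=a'\nu$ argument places in total. For large~$\nu$, each function has at most $3\nu/K'$ arguments. By Observation~\ref{obs:group}, we obtain a system of~$K'$ functions with at most $(a'+3)\nu/K'$ arguments each. Let~$F$ be the function that it defines.

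Apply Theorem~\ref{thm:factor} with parameter~$\mu'$. By~\eqref{eq:muprime}, in $O^*(2^{O(\delta\nu)})$ time this writes~$F$ as a sum of~$2^{O(\delta\nu)}$ products, in which every factor depends on at most $(a'+3)\nu/q'\leq\delta\nu/K$ code bits.

\emph{Including the tables.} Define a function~$H_i$ of the code bits of~$B_i$ as follows. Its value is~$2^{(\nu+1)j}$ if the bits encode a member of~$\cT_i$ with cost~$j$, and is zero if they do not encode a member of~$\cT_i$. Then~$Z$ is the sum of $F\cdot H_1\cdots H_K$ over all values of the code bits.

Consider one of the products in the expression for~$F$. Its factors have at most $K(\lambda+K')$ arguments in total. By Observation~\ref{obs:group}, they can be combined into~$K$ functions with at most $\lambda+K'+\delta\nu/K$ arguments each. Multiply the $i$th of these by~$H_i$, and sum over the variables that the two have in common. The result is a system of~$K$ functions without free variables, to which Theorem~\ref{thm:factor} applies with parameter~$\mu$ and
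\[
r=\lceil2(\lambda+K')+\delta\nu/K\rceil+K.
\]
As~$K$ and~$K'$ are constants, its value is computed in $O^*(2^{O(K\lambda/\mu+\delta\nu)})$ time. Adding these values over all products gives~$Z$. All constants in the exponents are absolute, and the theorem follows.
\end{proof}

\section{Constructing an acyclic agreement forest}\label{sec:forest}

\subsection{Outline}

Let $\cI=(T_1,T_2,\cP,w)$ be an instance on~$Y$. Its \emph{display graph}~$G$ is the digraph obtained from the disjoint union of~$T_1$ and~$T_2$ by identifying leaves with the same label. It is acyclic, has $N=3|Y|-2$ vertices, and each of its vertices has at most three neighbours. When we speak of connected sets and components in~$G$, we ignore directions. For nonempty $L\subseteq Y$, let~$G(L)$ be the union of the vertex sets of~$T_1(L)$ and~$T_2(L)$, which is a connected set.

The argument has four steps:
\begin{description}
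\item[1] we express acyclicity in terms of~$G$, and define a subproblem for each vertex set (Section~\ref{subsec:acyclic});
\item[2] we show that it suffices to split~$G$ into~$2K$ layers, where odd layers are small and each even layer holds at most one part of the forest (Section~\ref{subsec:layers});
\item[3] we describe the even layers by short clauses (Section~\ref{subsec:even});
\item[4] we describe the odd layers by short clauses and~$K$ tables, and apply Theorem~\ref{thm:tables} (Section~\ref{subsec:odd}).
\end{description}

\subsection{When is a forest acyclic?}\label{subsec:acyclic}

Let~$\cF$ be an agreement forest. The sets~$G(L)$ with $L\in\cF$ are pairwise disjoint. We call them \emph{units}, and we also regard each vertex that lies in none of them as a unit on its own. Let~$G/\cF$ be the digraph whose vertices are the units and whose arcs are the arcs of~$G$ between different units.

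\begin{lemma}\label{lem:acyclic}
An agreement forest~$\cF$ is acyclic if and only if~$G/\cF$ has no directed cycle.
\end{lemma}

\begin{proof}
If~$(L,L')$ is an arc of the inheritance graph, then the path between the two roots in the relevant tree gives a directed walk in~$G/\cF$ from~$G(L)$ to the different unit~$G(L')$. So a cycle in the inheritance graph gives a cycle in~$G/\cF$.

Conversely, consider a directed cycle in~$G/\cF$. Since~$G$ is acyclic, the cycle meets a unit of the form~$G(L)$. Consider its segment from such a unit~$G(L)$ to the next such unit~$G(L')$. All intermediate units are single non-leaf vertices, each of which belongs to only one tree. The segment is therefore a directed path in a single tree~$T_j$, from a vertex of~$T_j(L)$ to a vertex of~$T_j(L')$. Its last arc enters~$T_j(L')$ from outside, and so ends at the root of~$T_j(L')$. Hence the root of~$T_j(L)$ is a proper ancestor of the root of~$T_j(L')$. The successive segments thus give a cycle in the inheritance graph.
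\end{proof}

Let $C\subseteq V(G)$. A \emph{local solution on~$C$} is a partition~$\cF'$ of~$Y\cap C$ into valid sets such that the sets~$G(L)$ with $L\in\cF'$ are pairwise disjoint subsets of~$C$, and such that contracting them in~$G[C]$, as above, leaves no directed cycle. The partition into singletons is always a local solution. Let~$\kappa(C)$ be the least weight of a local solution on~$C$.

A local solution is determined by the set of arcs that lie inside its sets~$G(L)$, and~$G[C]$ has at most~$3|C|/2$ arcs. By trying all sets of arcs, we can compute~$\kappa(C)$ and an optimal local solution in $O^*(3^{|C|})$ time. The following is immediate from Lemma~\ref{lem:acyclic}.

\begin{observation}\label{obs:restrict}
If~$\cF$ is a solution and~$C$ is a union of its units, then the parts of~$\cF$ contained in~$C$ form a local solution on~$C$.
\end{observation}

\subsection{Splitting the display graph into layers}\label{subsec:layers}

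Fix a positive integer~$K$.

\begin{definition}
A \emph{layering} is a partition of~$V(G)$ into possibly empty \emph{layers} $V_1,\ldots,V_{2K}$ such that
\begin{enumerate}
\item[(L1)] no arc goes from~$V_i$ to~$V_j$ with $i>j$, and
\item[(L2)] for even~$i$, either $V_i=\emptyset$ or $V_i=G(L)$ for a valid set~$L$ with $|L|\geq2$.
\end{enumerate}
Its \emph{cost} is the number of nonempty even layers plus the sum of~$\kappa(C)$ over all components~$C$ of the graphs~$G[V_i]$ with~$i$ odd. It is \emph{balanced} if every odd layer has at most~$\lceil N/K\rceil$ vertices.
\end{definition}

\begin{lemma}\label{lem:glue}
Given any layering, take the valid set of each nonempty even layer, and an optimal local solution on each component of each odd layer. Together these form a solution whose weight is the cost of the layering.
\end{lemma}

\begin{proof}
The chosen sets are valid and partition~$Y$, and the corresponding sets~$G(L)$ are disjoint. So they form an agreement forest~$\cF$, and it has the stated weight.

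Each unit of~$\cF$ lies in one layer. By (L1), a directed cycle in~$G/\cF$ must stay within a single layer. This layer is odd, since a nonempty even layer is a single unit. As units are connected, the cycle lies in one component of that layer. This contradicts the definition of a local solution. Hence~$\cF$ is acyclic by Lemma~\ref{lem:acyclic}.
\end{proof}

\begin{lemma}\label{lem:balanced}
There is a balanced layering of cost at most~$\opt(\cI)$.
\end{lemma}

\begin{proof}
Let~$\cF$ be an optimal solution. By Lemma~\ref{lem:acyclic}, its units have a topological order. List the vertices of~$G$ unit by unit in this order, and cut the list into~$K$ consecutive, possibly empty, intervals with at most~$\lceil N/K\rceil$ vertices each. Consider a unit whose first vertex is in the $i$th interval. Put it in~$V_{2i-1}$ if it lies entirely in that interval, and in~$V_{2i}$ otherwise.

The layer numbers do not decrease along the list, which gives (L1). At most one unit is put in~$V_{2i}$, since such a unit contains the last vertex of the $i$th interval. It has at least two vertices, so it is~$G(L)$ for some $L\in\cF$ with $|L|\geq2$. This gives (L2), and the layering is clearly balanced.

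Since units are connected, each component~$C$ of an odd layer is a union of units. By Observation~\ref{obs:restrict}, $\kappa(C)$ is at most the weight of the parts of~$\cF$ in~$C$. Each remaining part of~$\cF$ has weight one and accounts for one nonempty even layer. Adding these contributions proves the lemma.
\end{proof}

\subsection{Describing the even layers}\label{subsec:even}

An even layer may be large. However, once its two top vertices are known, (L2) reduces to conditions on at most three vertices at a time.

\begin{lemma}\label{lem:even}
Let $U\subseteq V(G)$ and, for $j\in\{1,2\}$, let~$u_j$ be a non-leaf vertex of~$T_j$. Then $U=G(L)$ for a valid set~$L$ such that each~$T_j(L)$ has root~$u_j$ if and only if the following hold for both values of~$j$:
\begin{enumerate}
\item[(E1)] $u_j$ and both its children are in~$U$;
\item[(E2)] each vertex of~$T_j$ in~$U\setminus\{u_j\}$ has a parent in~$T_j$, and this parent is in~$U$;
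\item[(E3)] each non-leaf vertex of~$T_j$ in~$U$ has a child in~$U$;
\item[(E4)] $U$ contains no three taxa on which~$T_1$ and~$T_2$ have different restrictions;
\item[(E5)] no pair in~$\cP$ has exactly one member in~$U$.
\end{enumerate}
\end{lemma}

\begin{proof}
The conditions are clearly necessary. Suppose that they hold, and let $L=U\cap Y$. By (E1) and (E2), the vertices of~$T_j$ in~$U$ form a subtree with root~$u_j$. By (E3), the leaves of this subtree are exactly the taxa in~$L$. By (E1), there is such a taxon below each child of~$u_j$. Hence the subtree is~$T_j(L)$, and so $U=G(L)$. Conditions (E4) and (E5) say that~$L$ is valid.
\end{proof}

\subsection{Describing the odd layers}\label{subsec:odd}

From now on, let $K=2^M$ with $M=\mu^7$, and assume that $N\geq KM$. Call a connected set \emph{small} if it has fewer than~$M$ vertices, and a \emph{patch} if it has exactly~$M$ vertices. Small components of a layer can be recognised by clauses of bounded width. We describe the other components by covering them with patches. Put
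\[
s=\big\lfloor3\lceil N/K\rceil/M\big\rfloor .
\]

\begin{lemma}\label{lem:patches}
The following hold.
\begin{enumerate}
\item[(i)] Each vertex lies in at most~$9^M$ connected sets of size at most~$M$.
\item[(ii)] If $|U|\leq\lceil N/K\rceil$, then the union of the components of~$G[U]$ that are not small is a union of at most~$s$ patches.
\item[(iii)] There are at most~$2^{36N/K}$ sets of at most~$s$ patches.
\end{enumerate}
\end{lemma}

\begin{proof}
By traversing a spanning tree, we see that a connected set~$C$ is the vertex set of an undirected walk with $2|C|-2$ steps, starting at any prescribed vertex of~$C$. There are at most three choices at each step, which gives (i).

Now let~$C$ be a component of~$G[U]$ with $|C|\geq M$. Cut the vertex sequence of such a walk into $\lceil(2|C|-1)/M\rceil\leq3|C|/M$ segments with at most~$M$ vertices each. The vertex set of a segment is connected, and so extends to a patch inside~$C$. Summing over the components proves (ii).

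By (i), there are at most~$9^MN$ patches. Since $N\geq KM$, we have
\[
\frac{2N}{KM}\leq s\leq\frac{6N}{KM}.
\]
Hence the number of sets in (iii) is at most
\[
\Big(\frac{e\,9^MN}{s}\Big)^s\leq\Big(\frac{e}{2}M\,18^M\Big)^s\leq2^{6Ms}\leq2^{36N/K}.\qedhere
\]
\end{proof}

An arbitrary set of~$N/K$ vertices would need about $(N/K)\log K$ bits to describe, which would outweigh the saving in Theorem~\ref{thm:tables}. Lemma~\ref{lem:patches}(iii) removes the factor~$\log K$.

\begin{theorem}\label{thm:forest}
For every $\varepsilon>0$, an optimal solution of an instance whose display graph has~$N$ vertices can be found deterministically in $O^*(2^{\varepsilon N})$ time.
\end{theorem}

\begin{proof}
Choose $\mu\geq2$ such that $36c_0/\mu\leq\varepsilon/2$ and $40/K\leq\varepsilon$, where~$c_0$ is the constant of Theorem~\ref{thm:tables}. If $N<KM$, then the instance has bounded size and we use exhaustive search. Otherwise, for each even layer, guess either that it is empty or a pair~$(u_1,u_2)$ as in Lemma~\ref{lem:even}. There are at most $(N^2+1)^K$ guesses. For each of them we construct a formula with~$K$ tables.

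The formula has a variable~$x_{v,i}$, meaning that $v\in V_i$, for each vertex~$v$ and each $i\in[2K]$. For each odd~$i$, it also has a variable~$z_{C,i}$ for every small connected set~$C$, and a variable~$y_{Q,i}$ for every patch~$Q$. Its clauses express the following conditions.
\begin{enumerate}
\item[(F1)] Each vertex is in exactly one layer, and (L1) holds.
\item[(F2)] Each even layer is empty or satisfies (E1)--(E5), as specified by the guess.
\item[(F3)] $z_{C,i}$ is true if and only if $C\subseteq V_i$ and no vertex of $V_i\setminus C$ is adjacent to~$C$.
\item[(F4)] If~$y_{Q,i}$ is true, then $Q\subseteq V_i$.
\item[(F5)] If~$i$ is odd and $v\in V_i$, then some~$z_{C,i}$ with $v\in C$ or some~$y_{Q,i}$ with $v\in Q$ is true.
\end{enumerate}
By Lemma~\ref{lem:patches}(i), the number of variables satisfies $\nu\leq(2+9^M)KN$, and the clauses can be chosen to have width bounded in terms of~$K$.

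The variable~$z_{C,i}$ has cost~$\kappa(C)$, and all other variables have cost zero. There is one table for each odd~$i$, on the variables~$y_{Q,i}$. It lists all sets of at most~$s$ patches whose union~$U$ has at most~$\lceil N/K\rceil$ vertices. The cost of such a set is the sum of~$\kappa(C)$ over the components~$C$ of~$G[U]$. By Lemma~\ref{lem:patches}(iii), we can take $\lambda=36N/K$, and the tables can be computed in time $O^*(2^{36N/K}3^{\lceil N/K\rceil})$, which is $O^*(2^{\varepsilon N})$.

Consider a feasible assignment. By (F1), (F2) and Lemma~\ref{lem:even}, it defines a layering. Let~$i$ be odd. By (F3), the true variables~$z_{C,i}$ correspond exactly to the small components of~$G[V_i]$. By (F4), each patch selected for layer~$i$ lies in a component that is not small, and by (F5) the selected patches cover all such components. So these are precisely the components of the union of the selected patches. It follows that the cost of the layering is the cost of the assignment plus the number of even layers guessed to be nonempty.

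Conversely, by Lemmas~\ref{lem:even} and~\ref{lem:patches}(ii), every balanced layering arises from a feasible assignment for some guess.

Now choose $\delta>0$ with $c_0\delta(2+9^M)K\leq\varepsilon/2$. Since $K\lambda=36N$, Theorem~\ref{thm:tables} solves each formula in $O^*(2^{\varepsilon N})$ time. Among the resulting layerings, take one of least cost. By Lemma~\ref{lem:balanced}, this cost is at most~$\opt(\cI)$. Lemma~\ref{lem:glue} turns the layering into a solution of the same weight, which is therefore optimal. The local solutions needed for this can be computed within the time bound, since every component of an odd layer is small or has at most~$\lceil N/K\rceil$ vertices.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Given two rooted binary phylogenetic trees~$T_1,T_2$ on the same~$n$ taxa and an integer $k\geq0$, one can decide deterministically in $2^{o(k)}+n^{O(1)}$ time whether $h(T_1,T_2)\leq k$. Moreover, a smallest acyclic agreement forest of the two trees can be constructed in~$2^{o(n)}$ time.
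\end{theorem}

\begin{proof}
Compute the instance~$\cI$ of Lemma~\ref{lem:kernel}. If it has more than $14k+2$ taxa, then the answer is no. Otherwise, its display graph has at most $42k+4$ vertices. Replace each weight larger than~$k+2$ by~$k+2$, which does not affect whether $\opt(\cI)\leq k+1$. For each positive integer~$j$, Theorem~\ref{thm:forest} with $\varepsilon=1/(43j)$ now gives an algorithm that decides this in time at most~$C_j2^{k/j}$, for some constant~$C_j$.

These algorithms can be generated effectively from~$j$, and each is correct on all inputs. Run them in parallel, giving the $j$th a fraction~$2^{-j}$ of the steps, and stop when one of them finishes. For every fixed~$j$, the total number of steps is $O(2^{k/j})$. It is therefore~$2^{o(k)}$, and this remains true after allowing for the overhead of the simulation.

For the second statement, apply the same argument directly to the two trees, with or without the added leaf~$\rho$, taking $\cP=\emptyset$ and all weights equal to one.
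\end{proof}

By trying $k=0,1,2,\ldots$ in turn, the hybridization number~$h$ itself is computed in $2^{o(h)}+n^{O(1)}$ time.

\section{Concluding remarks}\label{sec:concl}

We have shown that the dependence on the hybridization number of two binary trees can be made subexponential. The result is purely asymptotic. The constants~$K$ and~$K'$ are enormous, and branching algorithms such as that of~\cite{WBZ} remain the appropriate choice for real data. It would be interesting to know how small the exponent can be made, and in particular whether a bound of the form $2^{k/(\log k)^c}+n^{O(1)}$ is possible for some $c>0$.

Two extensions are not covered by our proof. For two nonbinary trees there is still a reduction to linearly many taxa~\cite{LS}, but the display graph no longer has bounded degree, so Lemma~\ref{lem:patches} does not apply. For three binary trees there is a $2^{O(k)}n^{O(1)}$ time algorithm~\cite{three}, but the hybridization number is no longer given by the size of a smallest acyclic agreement forest. We leave open whether either problem can be solved in $2^{o(k)}n^{O(1)}$ time.

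\end{document}
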